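\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}

\title{A short proof that $\SL_4(\Z)$ is not\\ purely matricial field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Magee and de la Salle that
$\SL_2(\Z)$ fixes a non-zero vector in each non-zero finite dimensional
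unitary representation of $\SL_4(\Z)$. Starting from a character of largest
order removes the need to reduce to irreducible representations, to minimal
level, or to prime powers. The argument uses only a special case of the
congruence subgroup property, whose classical derivation from Dirichlet's
theorem is included.
\end{abstract}

\section{Statement of results}

Throughout, $\SL_2(\Z)$ sits in $\SL_4(\Z)$ as the upper left block, through
$g\mapsto\mathrm{diag}(g,1,1)$. Our aim is a short proof of the following
result.

\begin{thm}[Magee--de la Salle \cite{MdlS}]\label{thm:main}
If $\rho$ is a unitary representation of $\SL_4(\Z)$ on a finite dimensional
space $V\neq0$, then some non-zero vector of $V$ is fixed by $\SL_2(\Z)$.
\end{thm}

The theorem arose in the study of strong convergence.

\begin{defn}
A discrete group $G$, with left regular representation $\lambda$, is
\emph{purely matricial field} if it has finite dimensional unitary
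representations $\rho_1,\rho_2,\dots$ with
$\|\rho_i(z)\|\to\|\lambda(z)\|$ for all $z\in\C[G]$.
\end{defn}

\begin{cor}[\cite{MdlS}]\label{cor:pmf}
The group $\SL_4(\Z)$ fails to be purely matricial field.
\end{cor}

By contrast, free groups have this property \cite{HT}. Further examples and
applications can be found in the surveys \cite{Mag,vH} and in \cite{GKMP}.

\begin{proof}[Proof of Corollary \ref{cor:pmf}, following \cite{MdlS}]
Let $z$ be the sum of two generators of $\SL_2(\Z)$ and their inverses. By
Theorem \ref{thm:main}, $z$ has norm $4$ in every non-zero finite dimensional
unitary representation of $\SL_4(\Z)$. But $\lambda$ restricts to a multiple
of the regular representation of the non-amenable group $\SL_2(\Z)$, so
$0<\|\lambda(z)\|<4$ by Kesten's criterion \cite{Kes}.
\end{proof}

The only earlier proof of Theorem \ref{thm:main} that we know is the original
one. It passes to an irreducible representation of $\SL_4(\Z/N\Z)$ with $N$
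minimal, and factors it as a tensor product in order to assume $N=p^r$. It then
analyzes the kernel of $\SL_4(\Z/p^r\Z)\to\SL_4(\Z/p^{r-1}\Z)$. The purpose of
all this is to find a character of a unipotent subgroup whose order is exactly
the level $N$.

The new observation here is that the order need not be compared with the level
at all. It is enough that it be \emph{as large as possible}, among the
characters of both the row and the column subgroups. Maximality makes an
eigenvector for a column invariant under a lower triangular matrix as well
(Step 2 below), and this replaces all of the reductions above. We keep two
ideas of \cite{MdlS}: diagonalizing two columns in succession (in Step 1), and
telling the translates of a vector apart by their eigenvalues (Step 3). Both
are now applied over $\Z$ to an arbitrary representation, with no division
into cases and no induced representations.

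The fourth index is used in Step 1. It cannot be dispensed with: Deligne
observed that the theorem is false for $\SL_3(\Z)$, see \cite{MdlS}.

\section{Proofs of results}

Fix $(\rho,V)$ as in Theorem \ref{thm:main} and write $gv$ for $\rho(g)v$. For
$i\neq j$, let $e_{ij}$ be the elementary matrix that differs from the identity
by a $1$ in position $(i,j)$. Let $\Gamma(N)\leq\SL_2(\Z)$ be the kernel of
reduction modulo $N$. Let $\Gamma_1(n)\leq\SL_2(\Z)$ be the finite index
subgroup of matrices with bottom row congruent to $(0,1)$ modulo $n$.

\begin{fact}\label{fact:level}
For some $N\geq1$, the group $\Gamma(N)$ acts trivially on $V$.
\end{fact}

This is classical. The proof in \cite{MdlS} begins by quoting the stronger
statement that $\rho$ factors through some $\SL_4(\Z/N\Z)$; see \cite{BMS} and
\cite[\S5]{Bek}. A direct proof of Fact \ref{fact:level} is recalled in
\S\ref{sec:level}, which a reader who grants that statement can skip.

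\begin{prop}\label{prop:vector}
There are $n\geq1$ and a unit vector $v\in V$ such that, for $g\in\SL_2(\Z)$,
\[
gv=v\quad\text{if }g\in\Gamma_1(n),\qquad
gv\perp v\quad\text{if }g\notin\Gamma_1(n).
\]
\end{prop}

Theorem \ref{thm:main} follows at once: the vector
$w=\sum_{g\in\SL_2(\Z)/\Gamma_1(n)}gv$ is $\SL_2(\Z)$-invariant, and
$\langle w,v\rangle=1$.

We choose $n$ and $v$ in Step 1, and check the two assertions in Steps 2 and 3.
A character of an abelian group \emph{occurs} in a representation if its
eigenspace is non-zero. The following lemma is standard.

\begin{lem}\label{lem:euclid}
Let $k\geq2$, and let $\chi$ be a character of $\Z^k$ occurring in a finite
dimensional unitary representation of $\SL_k(\Z)\ltimes\Z^k$. Then $\chi$ has
finite order. Moreover, for each $i$ there occurs a character of the same order
that is trivial on all standard basis vectors other than the $i$th.
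\end{lem}

\begin{proof}
The characters that occur form a finite $\SL_k(\Z)$-invariant subset of
$(\R/\Z)^k$. Adding integer multiples of one coordinate of $\chi$ to another
thus gives only finitely many points, so all coordinates are rational. By
Euclid's algorithm, $\SL_k(\Z)$ moves any vector of $\Q^k$ onto the $i$th axis.
\end{proof}

\subsection{Step 1: a character of largest order}

Consider the row and column subgroups
\[
R_i=\langle e_{ij}:j\neq i\rangle,\qquad
C_i=\langle e_{ji}:j\neq i\rangle\qquad(1\leq i\leq4).
\]
Each is a copy of $\Z^3$ to which Lemma \ref{lem:euclid} applies, using the
$\SL_3(\Z)$ on the indices other than $i$.
\emph{Let $n$ be the largest order of a character of one of these eight groups
that occurs in $V$.}

The automorphism $g\mapsto(g^{\mathsf T})^{-1}$ exchanges $R_i$ with $C_i$. It
restricts to an inner automorphism of $\SL_2(\Z)$, so we are free to compose
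$\rho$ with it. As the $C_i$ are conjugate to one another, we may assume that
$n$ is attained by a character $\chi$ of $C_4$. By Lemma \ref{lem:euclid} we
can take
\[
\chi(e_{14})=\chi(e_{34})=1,\qquad\chi(e_{24})=\zeta,
\]
with $\zeta$ a primitive $n$th root of unity. Conjugation by the group
\[
\left\{\begin{pmatrix}
*&*&*&0\\ 0&1&0&0\\ {*}&*&*&0\\ 0&0&0&1
\end{pmatrix}\in\SL_4(\Z)\right\}\cong\SL_2(\Z)\ltimes\Z^2,
\qquad\Z^2=\langle e_{12},e_{32}\rangle,
\]
preserves $C_4$ and the $(2,4)$ entry of each of its elements. This group
therefore acts on the $\chi$-eigenspace. By Lemma \ref{lem:euclid} with $k=2$,
that eigenspace contains a unit vector $v$ fixed by $e_{12}$. Thus
\begin{equation}\label{eq:v}
e_{12}v=v,\qquad e_{14}v=v,\qquad e_{24}v=\zeta v.
\end{equation}

\subsection{Step 2: invariance}

Decompose $v$ along the eigenspaces of
$R_2=\langle e_{21},e_{23},e_{24}\rangle$. If the component for a character
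$\psi$ is non-zero, then $\psi(e_{24})=\zeta$ by \eqref{eq:v}. The order of
$\psi$ is then a multiple of $n$, so by maximality it equals $n$. Hence
\[
e_{21}^{\,n}v=v.
\]

So $v$ is fixed by $e_{12}$, by $e_{21}^{\,n}$ and, by Fact \ref{fact:level},
by some $\Gamma(N)$. Whatever $N$ is, the group they generate contains
$\Gamma_1(n)$, by a familiar reduction (compare \cite{Woh}). Indeed, let
$g\in\Gamma_1(n)$ have bottom row $(c,d)$. Right multiplication by powers of
$e_{12}$ and $e_{21}^{\,n}$ performs the moves $(c,d)\to(c,d+tc)$ and
$(c,d)\to(c+ntd,d)$, for $t\in\Z$. If $t$ is the product of the primes that
divide $N$ but not $d$, then $u=d+tc$ is prime to $N$. Since $c$ and $1-u$ are
multiples of $n$, the moves give, modulo $N$,
\[
(c,d)\to(c,u)\to(1-u,u)\to(1-u,1)\to(0,1).
\]
The resulting matrix is congruent modulo $N$ to a power of $e_{12}$, as
required.

\subsection{Step 3: orthogonality}

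Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$.
Then $ge_{14}g^{-1}=e_{14}^ae_{24}^c$ and $ge_{24}g^{-1}=e_{14}^be_{24}^d$. By
\eqref{eq:v}, the pair $(e_{14},e_{24})$ has eigenvalues $(\zeta^c,\zeta^d)$ on
$g^{-1}v$ and $(1,\zeta)$ on $v$. If $g\notin\Gamma_1(n)$ these differ, so
$\langle gv,v\rangle=\langle v,g^{-1}v\rangle=0$. This proves Proposition
\ref{prop:vector}, and with it Theorem \ref{thm:main}.\qed

\subsection{The classical input}\label{sec:level}

For completeness we prove Fact \ref{fact:level}. No novelty is claimed here:
this is Mennicke's method \cite{Men}, in the language of symbols of \cite{BMS}.
It uses Dirichlet's theorem that every invertible residue class contains
infinitely many primes. By Lemma \ref{lem:euclid} the eigenvalues of the
unitaries $\rho(e_{ij})$ are roots of unity. Choose $N\geq4$ divisible by $4$
such that $\rho(e_{ij})^N=1$ for all $i\neq j$.

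Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(N)$.
For $j=3,4$, conjugation by $g$ preserves the abelian groups
$\langle e_{1j},e_{2j}\rangle$ and $\langle e_{j1},e_{j2}\rangle$, and acts
trivially on them modulo $N$th powers. These groups generate $\SL_4(\Z)$, so
$\rho(g)$ is central in the image of $\rho$. Hence all conjugates of $g$ have
the same image. Among them are the copies $g_{ij}$ of $g$ placed in rows and
columns $i<j$.

Two elements of $\Gamma(N)$ with the same top row differ on the left by a power
of $e_{21}^N$, so we may write $\rho(g)=[a,b]$. We have
\begin{equation}\label{eq:symbol}
[1,b]=1,\qquad[a,b]=[a+tb,b]=[a,b+Nta],\qquad[a,b][a,b']=[a,bb'].
\end{equation}
The first relations come from the matrices $e_{12}^b$, $e_{21}^{-t}ge_{21}^t$
and $ge_{12}^{Nt}$. For the last, take
$g'=\left(\begin{smallmatrix}a&b'\\c'&d'\end{smallmatrix}\right)\in\Gamma(N)$.
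In the upper left $\SL_3(\Z)$,
\[
g_{12}\,g'_{23}\,e_{12}^{-b}
=\begin{pmatrix}a&0&bb'\\c&1&db'\\0&c'&d'\end{pmatrix}
=e_{32}^{c'}\,h_{13}\,e_{21}^{c}\,e_{23}^{db'},
\qquad
h=\begin{pmatrix}a&bb'\\-cc'&d'-b'c'd\end{pmatrix}.
\]
Here $h\in\Gamma(N)$ and all the exponents are multiples of $N$, so applying
$\rho$ gives the relation.

If $k\geq1$ and $b^k\equiv\pm1\pmod a$, then $b^k\equiv\pm(1-a)\pmod{Na}$. By
\eqref{eq:symbol}, $[a,b]^k=[a,\pm(1-a)]=[1,\pm(1-a)]=1$. That is,
\begin{equation}\label{eq:order}
b^k\equiv\pm1\pmod a\quad\Longrightarrow\quad[a,b]^k=1.
\end{equation}

We can now show $[a,b]=1$. If $b=0$ then $a=1$, so assume $b\neq0$. Choose a
prime $p\equiv-a\pmod b$. Then $p\equiv3\pmod4$, so $m=(p-1)/2$ is odd. As
$b^m\equiv\pm1\pmod p$, \eqref{eq:order} gives $[a,b]^m=[-p,b]^m=1$. Next
choose distinct primes $q\equiv-p$ and $r\equiv-1$ modulo $bm$, and put
$k=(q-1)(r-1)$. Then $-qr\equiv a\pmod b$ and $b^k\equiv1\pmod{qr}$, so
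$[a,b]^k=[-qr,b]^k=1$. Finally $p\equiv1\pmod m$ gives $k\equiv4\pmod m$. Thus
$k$ and $m$ are coprime, and $\rho(g)=[a,b]=1$.\qed

\end{document}
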